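# Interference alignment at Nash equilibrium: the K-user Gaussian interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Berry–Tse game, each user of an interference channel selfishly chooses an arbitrary code. The Nash region of the two-user Gaussian channel is known to within one bit. We treat any number $K$ of users. For almost every channel matrix, the degrees-of-freedom region at Nash equilibrium equals the cooperative one, so selfish users attain $K/2$ degrees of freedom. For every matrix, we give a multi-letter description of the Nash region up to a gap that does not depend on the power. On symmetric channels, some equilibrium is within a constant of the sum capacity, at all gains and powers. We also exhibit a fully connected channel with at least $(K-1)/2$ cooperative degrees of freedom but only one at equilibrium.

## 1. The problem and the results

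### 1.1 The game

Fix $K\ge2$ and a real matrix $H=(h_{ij})$ with nonzero diagonal. The channel is
$$Y_i=\sum_{j=1}^K h_{ij}X_j+Z_i,\qquad i\in[K],$$
with white $N(0,1)$ noise and power constraint $P$. It is *fully connected* if no entry of $H$ is zero. Logarithms are binary, and
$$\ell=\tfrac12\log P,\qquad \tau=\tfrac12\log(eK).$$

We use the game of Berry and Tse [2].

- A strategy of user $i$ consists of a block length, a number of uniform message bits per block (possibly zero), and an encoder of average power at most $P$.
- The encoder may use randomness $\Omega_i$ that is shared only with receiver $i$. Messages and randomness are independent across users and blocks.
- Receivers know all the strategies and decode each bit optimally.
- In the $\epsilon$-game, a user's payoff is its rate if its average bit error probability is at most $\epsilon$ in every block. Otherwise its payoff is zero.

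An *$\eta$-equilibrium* is a tuple of strategies at which no unilateral deviation gains more than $\eta$. A deviation may use any code of any block length.

The **Nash region** $\mathcal N(H,P)$ consists of the vectors $R$ with the following property. For every $\eta>0$ and all sufficiently small $\epsilon$, the $\epsilon$-game has an $\eta$-equilibrium in which each user $i$ has error probability at most $\epsilon$ and rate within $\eta$ of $R_i$. (Code rates are rational, so they must be allowed to approach $R$.) The Nash region is contained in the capacity region $\mathcal C(H,P)$.

All codes constructed below meet the power constraint codeword by codeword, so the results also hold under that convention.

### 1.2 Previous results

For $K=2$, Berry and Tse [2] proved that the Nash region of the linear deterministic channel is the capacity region intersected with a box, and that it always contains a sum-rate optimal point. They determined the Gaussian Nash region to within one bit. Perlaza, Tandon, Poor and Han [12] treated two users with perfect feedback. Quintero, Perlaza, Gorce and Poor [13] treated the two-user deterministic channel with noisy feedback. Saha and Berry [14] studied special deterministic networks with more users.

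For cooperative users, a fully connected channel has at most $K/2$ degrees of freedom [7]. Interference alignment [3] attains this bound for almost every constant $H$, as shown by Motahari, Oveis-Gharan, Maddah-Ali and Khandani [10]. Ordentlich, Erez and Nazer [11] found the sum capacity of the symmetric channel to within a constant, outside an outage set of gains.

For fully connected Gaussian channels with $K\ge3$, I know of no earlier approximation of the Nash region, and of no earlier equilibrium with more than one degree of freedom. The alignment results do not supply one. They leave each user a possible gain of $o(\log P)$ from deviating, whereas the definition requires $\eta\to0$ at fixed $P$. A user who takes that gain may destroy the alignment at the other receivers.

### 1.3 New results

**Theorem 1 (degrees of freedom).** For every $K\ge2$ and Lebesgue-almost every $H$, both $\mathcal N(H,P)/\ell$ and $\mathcal C(H,P)/\ell$ converge in Hausdorff distance, as $P\to\infty$, to
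$$\mathcal D=\{d\in\mathbb R_+^K:\ d_i+d_j\le1\text{ for all }i\ne j\}.$$
For $K\ge3$, the point $(\frac12,\dots,\frac12)$ is attained by equilibria whose encoders are deterministic.

The next statement needs some notation. For a random vector $T\in\mathbb R^n$ with finite second moment, put
$$J(T)=\tfrac1n I(T;T+Z),\qquad J(T\mid V)=\tfrac1nI(T;T+Z\mid V),$$
where $Z\sim N(0,I_n)$ is independent of $(T,V)$.

A *profile* is a tuple of independent vectors $X_1,\dots,X_K\in\mathbb R^n$, for some $n$, with $E\|X_j\|^2\le nP$. It determines
$$a_i=J\Big(\sum_jh_{ij}X_j\Big),\qquad b_i=J\Big(\sum_{j\ne i}h_{ij}X_j\Big),\qquad r_i=a_i-b_i=\tfrac1nI(X_i;Y_i).$$
Let $\mathcal E\subset\mathbb R^{2K}$ be the closure of the set of all such points $(a,b)$. For $B\subseteq[K]$ put
$$C_i(B)=\tfrac12\log\Big(1+P\sum_{j\in B}h_{ij}^2\Big),\qquad C_i=C_i([K]).$$
Then $0\le b_i\le a_i\le C_i$, so $\mathcal E$ is compact.

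**Theorem 2 (every channel).** Let
$$\mathcal S=\big\{a-b:\ (a,b)\in\mathcal E,\ \ a_i\ge\tfrac12\log(1+Ph_{ii}^2)\text{ for all }i\big\},\qquad \kappa=\max_i\tfrac12\log\frac{\sum_jh_{ij}^2}{h_{ii}^2}.$$
For all $H$ and $P$ we have $\mathcal N\subseteq\mathcal S$. Every point of $\mathcal S$ is within $(K-1)(\kappa+\tau)$, in each coordinate, of a point of $\mathcal N$. If $|h_{ij}|\le|h_{ii}|$ for all $i,j$, this gap is at most $(K-1)\log(2K)$.

The vectors $a-b$ also give the classical multi-letter formula for the capacity region [1]. So, up to the gap, selfishness adds just $K$ linear constraints to that formula.

**Theorem 3 (symmetric channels).** Let $h_{ii}=1$ and $h_{ij}=g$ for $i\ne j$, and let $C_\Sigma$ be the sum capacity. For all $g$ and $P$ there is $R\in\mathcal N$ such that, for all $i$,
$$R_i\ \ge\ \frac{C_\Sigma}K-\begin{cases}\log(eK)&\text{if }|g|\ge1,\\ K\log(4K)&\text{if }|g|<1.\end{cases}$$

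There is no outage set here, and the proof does not use the value of $C_\Sigma$.

**Theorem 4 (an exceptional channel).** Let $h_{kk}=\sqrt2$ for $k\ge2$, and let every other entry of $H$, including $h_{11}$, equal $1$. Then $C_\Sigma\ge\frac{K-1}2\ell-O(1)$, but every $R\in\mathcal N$ satisfies
$$\sum_iR_i\le\tfrac12\log(1+P)+\tfrac K2\log(K+1).$$
For $K\ge4$, this Nash region is not the intersection of $\mathcal C$ with a box, even up to $o(\log P)$.

### 1.4 The idea

We start from the mechanism of [13, Lemmas 4 and 5], which goes back to [2]. Users add random indices that carry no data, at rates chosen to fill every receiver. A user whose receiver is full cannot gain by deviating.

Those papers build the indices into one particular scheme, that of Han and Kobayashi. We add them to an arbitrary scheme. The index selects a translate of the user's signal. Translation preserves alignment, and the mixture of translates can be made Gaussian in normalized entropy at all receivers at once (Proposition 10).

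## 2. Tools

Write $\mathsf H$ for entropy, $\mathsf h$ for differential entropy, and $\phi$ for the binary entropy function. Then $nJ(T)=\mathsf h(T+Z)-\mathsf h(Z)$. We write $T^m$ for $m$ independent copies of $T$, and $\rho_A=\sum_{j\in A}\rho_j$.

**Lemma 5.**

(a) $0\le J(T)-J(T\mid V)\le I(T;V)/n$. In particular, adding an independent vector to $T$ does not decrease $J$.

(b) If $|\lambda|\ge1$, then $J(T)\le J(\lambda T)\le J(T)+\log|\lambda|$.

(c) If $E\|T-T'\|^2\le n\Delta^2$, then $|J(T)-J(T')|\le\frac32\log(1+\Delta)$. The same holds for $J(\cdot\mid V)$.

(d) If a real variable $T$ takes finitely many values, spaced at least $c$ apart, then $J(T)\ge \mathsf H(T)-\frac12\log\big(2\pi e(c^{-2}+\frac1{12})\big)$.

*Proof.* (a) The difference equals $I(V;T+Z)/n$.

(b) The first inequality is data processing. The second follows from $\mathsf h(\lambda T+Z)\le\mathsf h(\lambda T+\lambda Z)$.

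(c) Split $Z=Z_1+Z_2$ into independent Gaussians with variances $1/(1+\Delta)$ and $\Delta/(1+\Delta)$. The vector $T+Z$ is the sum of the outputs of two parallel channels, so
$$nJ(T)\le I(T';T'+Z_1)+I(T-T';T-T'+Z_2).$$
By (b), the first term is at most $nJ(T')+\frac n2\log(1+\Delta)$. The second is at most $\frac n2\log(1+\Delta+\Delta^2)\le n\log(1+\Delta)$. Now exchange $T$ and $T'$. The conditional version follows by concavity.

(d) Let $V$ be independent and uniform on an interval of length $c$. Then
$$\mathsf H(T\mid T+Z)+\log c=\mathsf h(T+V\mid T+Z)\le\mathsf h(V-Z)\le\tfrac12\log\big(2\pi e(1+c^2/12)\big).\qquad∎$$

**Lemma 6 (time sharing).** The set $\mathcal E$ is convex. Suppose that $X_1,\dots,X_K$ are conditionally independent given $V$ and that $E\|X_j\|^2\le nP$. Then the point $(a,b)$ computed with $J(\cdot\mid V)$ lies in $\mathcal E$.

*Proof.* Energy and mutual information add under concatenation of independent blocks. This gives convexity.

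For the second claim, form the vector of conditional powers and conditional values of $(a,b)$ given $V=v$. Its mean is a limit of finite convex combinations of its values with rational weights. Concatenation realizes each such combination by independent inputs of power at most $P+o(1)$. Rescale all inputs by a common factor $1-o(1)$ and use Lemma 5(b). ∎

The next lemma is a form of soft covering, or channel resolvability [16, 6, 15]. The proof is the standard Jensen argument (see [8]). It needs only pairwise independence, which we use in Section 6.

**Lemma 7 (covering).** Let $U_1,\dots,U_k$ be independent, and let $T\in\mathbb R^n$ be jointly distributed with them and have finite second moment. Put $N=mn$.

Let $\mathsf F=(\mathsf F_1,\dots,\mathsf F_k)$ be independent random tables. Table $j$ has $M_j$ pairwise independent entries, each distributed as $U_j^m$, and $\frac1N\log M_j\to\rho_j$. Select one entry from each table, uniformly and independently. Generate $T^m$ from the selected entries by $m$ independent uses of $P_{T|U}$. Then
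$$\liminf_{m\to\infty}J(T^m\mid\mathsf F)\ \ge\ \min_{A\subseteq[k]}\big[\rho_A+J(T\mid U_A)\big].$$

*Proof.* Let $U^m$ denote the selected entries, and let $Y=T^m+Z$. Without conditioning on $\mathsf F$, the triple $(U^m,T^m,Y)$ consists of $m$ i.i.d. blocks. Write $f$ for the densities and conditional densities of $Y$ under this law.

Given $\mathsf F$, the density of $Y$ is the average $q(y)$ of $f(y\mid\mathsf F(\mathbf t))$ over all index tuples $\mathbf t$. Hence
$$N\big[J(T)-J(T^m\mid\mathsf F)\big]=I(\mathsf F;Y)=E\log\frac{q(Y)}{f(Y)}.$$

Condition on the selected indices, on $U^m$ and on $Y$. Suppose that $\mathbf t$ agrees with the selected indices exactly on $A$. The entries $\mathsf F_j(t_j)$ with $j\notin A$ are still independent and have their original laws. So $f(Y\mid\mathsf F(\mathbf t))$ has conditional mean $f(Y\mid U_A^m)$. Such tuples make up a fraction at most $1/M_A$ of all tuples, where $M_A=\prod_{j\in A}M_j$.

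Put $\imath_A=\log[f(Y\mid U_A^m)/f(Y)]$. Jensen's inequality gives
$$I(\mathsf F;Y)\le E\log\sum_A\frac{2^{\imath_A}}{M_A}\le k+E\max_A(\imath_A-\log M_A).$$
Each $\imath_A$ is a sum of $m$ i.i.d. information densities. These are integrable because their mutual information is at most $nJ(T)<\infty$. By the law of large numbers, $\imath_A/N\to J(T)-J(T\mid U_A)$ in $L^1$. Divide the last display by $N$ and let $m\to\infty$. ∎

For fully connected $H$, put $\mu=\log(\max|h_{ij}|/\min|h_{ij}|)$. Independence and Lemma 5(a),(b) show that every profile satisfies, for $i\ne k$,
$$r_k\le J(h_{kk}X_k)\le J(h_{ik}X_k)+\mu\le b_i+\mu.\tag{1}$$

## 3. Equilibria and full receivers

Take any strategies, and let $n$ be a common multiple of their block lengths. The first $n$ inputs form a profile, and everything after time $n$ is independent of everything up to time $n$. Suppose that user $i$ sends bits $W_i$ during this period, at rate $\hat R_i$ and with average bit error probability $p_i$. The bitwise Fano inequality gives
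$$(1-\phi(p_i))\hat R_i\le\tfrac1nI(W_i;Y_i\mid\Omega_i)\le r_i\le C_i-b_i.\tag{2}$$
The number $b_i$ depends only on the strategies of the other users, and not on the choice of $n$.

By (2) and compactness, every point of $\mathcal C$ is dominated by $a-b$ for some $(a,b)\in\mathcal E$.

**Lemma 8.** $\mathcal N\subseteq\mathcal S$.

*Proof.* Let $R\in\mathcal N$. Take equilibria as in the definition, with $\eta,\epsilon\to0$. Let $\hat R$ be their rates and $X$ their profiles.

When the other strategies are fixed, user $i$ faces a memoryless channel with input alphabet $\mathbb R^n$. Let $X'$ be any independent input of power at most $P$. By the coding theorem with an input cost, the user can reliably attain every rate below the mutual information of $X'$. Hence
$$J\Big(h_{ii}X'+\sum_{j\ne i}h_{ij}X_j\Big)-b_i\le\hat R_i+\eta.$$
Taking $X'=X_i$ and using (2) gives $a_i-b_i\to R_i$. Taking $X'$ white Gaussian and using Lemma 5(a) then gives $C_i(\{i\})\le a_i+o(1)$. Pass to a subsequence along which $(a,b)$ converges. ∎

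Call a rate vector $R$ **saturated** if $\mathcal E$ contains the point with $a_i=C_i$ and $b_i=C_i-R_i$ for all $i$.

**Lemma 9.** Every saturated $R$ lies in $\mathcal N$. The equilibria can be chosen with deterministic encoders if, in addition, $K\ge3$, $H$ is fully connected, and
$$R_i+R_j+R_k\ge C_i+\mu\quad\text{for all distinct }i,j,k.\tag{3}$$

*Proof.* Fix $\gamma>0$. For every $\epsilon\in(0,\frac12)$ we construct codes with a common block length and error probabilities at most $\epsilon$. Their rates $\hat R_i$ and interference terms $\hat b_i$ will satisfy
$$|\hat R_i-R_i|\le4\gamma,\qquad C_i-\hat b_i\le\hat R_i+24K\gamma.\tag{4}$$
This suffices. By (2), a deviation with error probability at most $\epsilon$ has rate at most $(C_i-\hat b_i)/(1-\phi(\epsilon))$. Its gain is therefore at most
$$24K\gamma+\frac{C_i\,\phi(\epsilon)}{1-\phi(\epsilon)},$$
which is below any given $\eta$ when $\gamma$ and $\epsilon$ are small.

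*Randomized codes.* Choose a profile $X$ of length $n$ with $a_i\ge C_i-\gamma$ and $|b_i-(C_i-R_i)|\le\gamma$. By quantization, scaling and Lemma 5(c), we may take it to be finitely supported and of power strictly below $P$. Note that $|r_i-R_i|\le2\gamma$.

Put $N=mn$ and $\hat R_j=\lfloor N(r_j-\gamma)^+\rfloor/N$. For large $m$, the first part of (4) holds. Let $\Omega_j$ be a table $\mathsf F_j$ of $2^{N\hat R_j}$ independent copies of $X_j^m$, drawn afresh in each block. User $j$ sends the entry indexed by its message. If that entry has energy above $NP$, it sends zero instead.

Without this replacement, the interference at each receiver is i.i.d. across the $m$ sub-blocks. Shannon's random coding theorem then makes the error probabilities tend to zero.

The replacement has probability $o(1)$. Since the symbols are bounded, it changes the signals by $o(N)$ in mean square. So the error probabilities still tend to zero, and $\hat b_i\to b_i$ by Lemma 5(c). For large $m$ we get $C_i-\hat b_i\le R_i+2\gamma\le\hat R_i+6\gamma$, which proves (4).

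*Deterministic codes.* Assume (3). Now draw the tables once and make them public. The quantities $\hat b_i$ and $p_i$ become functions of $\mathsf F$, and $Ep_i\to0$ as before.

Apply Lemma 7 to the users $j\ne i$, with $U_j=X_j$, $T=\sum_{j\ne i}h_{ij}X_j$ and $\rho_j=(r_j-\gamma)^+\ge R_j-3\gamma$. There are three kinds of terms in the minimum.

- For $A=\emptyset$, the term is $b_i\ge C_i-R_i-\gamma$.
- If $A$ contains two users $j$ and $k$, the term is at least $R_j+R_k-6\gamma$.
- If $A=\{j\}$, choose $k\notin\{i,j\}$. By (1), the term is at least $\rho_j+J(h_{ik}X_k)\ge R_j+R_k-\mu-5\gamma$.

By (3), every term is at least $C_i-R_i-6\gamma$. Lemma 5(c) accounts for the replacement, so $E\hat b_i\ge C_i-R_i-7\gamma$ for large $m$.

By (2), the variables $\xi_i=C_i-\hat b_i-(1-\phi(p_i))\hat R_i$ are nonnegative. We have just shown that $E\xi_i\le12\gamma$ for large $m$. So $\sum_i\xi_i\le24K\gamma$ with probability at least $\frac12$. Also $\max_ip_i\le\epsilon$ with probability tending to one. Any tables with both properties satisfy (4). ∎

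## 4. Padding an arbitrary scheme

**Proposition 10.** Let $(a,b)\in\mathcal E$. Suppose that $\rho_1,\dots,\rho_K\ge0$ satisfy
$$\rho_A+\max\{a_i-\tau,\ C_i([K]\setminus A)\}\ \ge\ C_i\qquad\text{for all }i\text{ and all }A\subseteq[K].\tag{5}$$
Then there is a saturated vector $R$, and hence $R\in\mathcal N$, with
$$C_i-b_i-\sum_{j\ne i}\rho_j\ \le\ R_i\ \le\ C_i-b_i+\tau.\tag{6}$$

The proof uses a dither that makes the input exactly Gaussian. A related dither is used for lattice codes in [4].

*Proof.* We may assume that $(a,b)$ comes from a profile $S$ of length $n$. The general case follows by approximating $(a,b)$, increasing each $\rho_j$ by $o(1)$, and using compactness.

*Step 1: a Gaussian as a mixture of translates.* Let $G_j\sim N(0,PI_n)$ be independent of each other and of $S$. Put
$$U_j=G_j-S_j/\sqrt K.$$
Then $I(S_j;U_j)=\mathsf h(U_j)-\mathsf h(G_j)\le\frac n2\log(1+1/K)$. By independence across users, $I(S;U)\le\frac n2\log e$.

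Fix $i$. For $B\subseteq[K]$ write $S_B=\sum_{j\in B}h_{ij}S_j$ and $G_B=\sum_{j\in B}h_{ij}G_j$. Given $U$, the vector $G_B$ is a translate of $S_B/\sqrt K$. Lemma 5(a),(b) therefore give
$$J(S_B)-\tau\le J(G_B\mid U)\le J(S_B).\tag{7}$$

*Step 2: keep only a few translates.* Let $N=mn$. Independently for each $j$, draw a table $\mathsf F_j$ of $\lceil2^{N\rho_j}\rceil$ independent copies of $U_j^m$. User $j$ picks a uniform index $t_j$. It passes the entry $\mathsf F_j(t_j)$ through $m$ independent uses of $P_{G_j|U_j}$ and sends the result $G_j^m$.

These inputs are independent given $\mathsf F$. Unconditionally they are white Gaussian of power $P$. By Lemma 6, their values $(a',b')$ conditional on $\mathsf F$ lie in $\mathcal E$.

*Step 3: every receiver is full.* For every $A$, Lemma 5(a) and (7) give
$$J(G_{[K]}\mid U_A)\ge J(G_{[K]}\mid U)\ge a_i-\tau.$$
Conditioning instead on $U_A$ and $(G_j)_{j\in A}$ gives $J(G_{[K]}\mid U_A)\ge C_i([K]\setminus A)$.

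The pairs $(U_j,G_j)$ are independent across $j$. So Step 2 is the experiment of Lemma 7 with $T=G_{[K]}$. That lemma and (5) give $a_i'\to C_i$.

*Step 4: the interference grows little.* Let $B=[K]\setminus\{i\}$. Then
$$J\big(G_B^m\mid\mathsf F,(t_j)_{j\in B}\big)=J(G_B\mid U),$$
and this lies in $[b_i-\tau,\,b_i]$ by (7). By Lemma 5(a), dropping the conditioning on the indices raises the left side by an amount between $0$ and $\rho_B+o(1)$. Thus
$$b_i-\tau\le b_i'\le b_i+\rho_B+o(1).$$
Take a limit point of $(a',b')$ as $m\to\infty$, and put $R_i=C_i-b_i'$. ∎

**Corollary 11.** Let $(a,b)\in\mathcal E$ satisfy $a_i\ge C_i-\delta$ for all $i$. Then some saturated $R$ satisfies $|R_i-(a_i-b_i)|\le(K-1)(\delta+\tau)$ for all $i$.

*Proof.* Take $\rho_j=\delta+\tau$ in Proposition 10. ∎

**Proof of Theorem 2.** The inclusion is Lemma 8. If $a_i\ge C_i(\{i\})$, then $a_i\ge C_i-\kappa$, so Corollary 11 applies with $\delta=\kappa$. If $|h_{ij}|\le|h_{ii}|$ for all $i,j$, then $\kappa\le\frac12\log K$, and so $\kappa+\tau\le\log(2K)$. ∎

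## 5. Proof of Theorem 1

We may assume that $H$ is fully connected. By (1), $r_i+r_k\le C_i+\mu$ for $i\ne k$. This gives the known outer bound
$$\mathcal N\subseteq\mathcal C\subseteq(\ell+O(1))\,\mathcal D.\tag{8}$$

Let $\mathcal D'$ be the set of vectors $d$ for which the distance from $(\mathbf 1,\mathbf 1-d)$ to $\mathcal E/\ell$ tends to zero as $P\to\infty$. This set is convex by Lemma 6. For $d\in\mathcal D'$, Corollary 11 with $\delta=o(\ell)$ gives saturated vectors $R(P)$ with $R(P)/\ell\to d$. We show that $\mathcal D\subseteq\mathcal D'$.

**Reduction to a few points.** The set $\mathcal D$ is the convex hull of $0$, the unit vectors $\mathbf e_k$, and the vectors $\frac12\mathbf 1_A$ with $|A|\ge2$. Indeed, this hull contains $[0,\frac12]^K$. If $d\in\mathcal D$ has $d_k>\frac12$, then $d=(2d_k-1)\mathbf e_k+(2-2d_k)d'$ for some $d'\in[0,\frac12]^K$.

White Gaussian inputs for all users show that $0\in\mathcal D'$. A white Gaussian input for user $k$, with all others silent, shows that $\mathbf e_k\in\mathcal D'$. Both facts hold for every fully connected $H$.

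**A Diophantine bound.** We use the following theorem of Kleinbock and Margulis [9, Theorem A and Proposition 2.3]. Let $f_1,\dots,f_k$ be real analytic on a connected open set, and let $1,f_1,\dots,f_k$ be linearly independent over $\mathbb R$. Then for almost every $x$ and every $\varepsilon>0$, only finitely many $q\in\mathbb Z^k$ satisfy
$$\operatorname{dist}(q\cdot f(x),\mathbb Z)\le\|q\|_\infty^{-k(1+\varepsilon)}.$$

Let $\pi_1,\dots,\pi_s$, with $s\ge2$, be distinct monomials in the entries of $H$. Apply the theorem on each orthant to the ratios $\pi_t/\pi_1$, $2\le t\le s$, with $\varepsilon=1/(s-1)$. Also discard the zeros of all nonzero integer polynomials. There are only countably many families of monomials. So for almost every $H$, each family has a constant $c>0$ such that
$$\Big|\sum_tq_t\pi_t(H)\Big|\ge c\,\|q\|_\infty^{-s}\qquad\text{for all }q\in\mathbb Z^s\setminus\{0\}.\tag{9}$$
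Fix such an $H$.

**The point $\frac12\mathbf 1_A$.** We use the constellations of [10]. We must check that they nearly fill all $K$ receivers, including those of the silent users.

Let $\nu=|A|(|A|-1)$. Let $\mathcal M_L$ be the set of $L^\nu$ monomials in the variables $h_{jk}$ ($j,k\in A$, $j\ne k$) whose exponents are all below $L$. Put $s=2L^\nu$ and $Q=\lfloor P^{1/(2s+2)}\rfloor$. Users outside $A$ are silent. User $j\in A$ sends
$$X_j=\lambda\sum_{\pi\in\mathcal M_L}q_{j\pi}\,\pi(H),\qquad \lambda=\frac{\sqrt P}{Q\sum_{\pi\in\mathcal M_L}|\pi(H)|},$$
where the $q_{j\pi}$ are independent and uniform on $\{1,\dots,Q\}$.

Fix any receiver $i$. Choose distinct $j,k\in A$, taking $j=i$ if $i\in A$. The variable $h_{ij}$ does not occur in $h_{ik}\mathcal M_L$. So $h_{ij}\mathcal M_L\cup h_{ik}\mathcal M_L$ consists of $s$ distinct monomials.

By (9), the variable $h_{ij}X_j+h_{ik}X_k$ is uniform on $Q^s$ values. Their spacing is at least $c\lambda Q^{-s}$, which is bounded below as $P\to\infty$. Lemma 5(a),(d) give
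$$a_i\ge s\log Q-O(1)=\frac s{s+1}\,\ell-O(1).$$

For $i\notin A$ we have $r_i=0$. For $i\in A$, the interference is $\lambda$ times a combination of the monomials in $\mathcal M_{L+1}$, with integer coefficients in $[0,KQ]$. So $b_i\le(L+1)^\nu\log(KQ+1)$. Also $r_i\le\mathsf H(X_i)\le L^\nu\log Q$. Therefore
$$\frac{2L^\nu-(L+1)^\nu}{2L^\nu+1}-o(1)\le\frac{r_i}\ell\le\frac12.$$
Letting $P\to\infty$ and then $L\to\infty$ shows that $\frac12\mathbf 1_A\in\mathcal D'$.

**Conclusion.** We have shown that $\operatorname{dist}(d,\mathcal N/\ell)\to0$ for every $d\in\mathcal D$. The convergence is uniform, because distance functions are 1-Lipschitz and $\mathcal D$ is compact. Together with (8), this gives both Hausdorff limits.

Finally, let $K\ge3$, and take saturated vectors with $R(P)/\ell\to\frac12\mathbf 1$. They satisfy (3) for large $P$, because $C_i/\ell\to1<\frac32$. Lemma 9 then gives deterministic encoders. ∎

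## 6. Proof of Theorem 3

Some point of $\mathcal E$ has $\sum_i(a_i-b_i)\ge C_\Sigma$. Average it over all permutations of the users. This gives a point of $\mathcal E$ with $a_i=a$ and $b_i=b$ for all $i$, where $a-b\ge C_\Sigma/K$. Write $C$ for the common value of the $C_i$, and put $\delta=C-a$.

The deficit $\delta$ may be large, so Corollary 11 is not enough. We fill the receivers while adding only $\delta$ plus a constant to each interference term.

**Case $|g|\ge1$.** Take $\rho_j=(\delta+2\tau)/(K-1)$. We check (5) at receiver $i$.

If $A$ contains all the interferers, then $\rho_A+a-\tau\ge C$.

Otherwise let $s=|A|$, and let $t$ be the number of interferers outside $A$. Then $t\ge\max\{1,K-1-s\}$. Since $|g|\ge1$,
$$C-C_i([K]\setminus A)\le\tfrac12\log(1+s/t).$$
If $s\le(K-1)/2$, the right side is at most $\frac s{K-1}\log e$. If $s>(K-1)/2$, it is at most $\frac12\log K\le\frac s{K-1}\log K$. In both cases it is at most $\frac{s}{K-1}\cdot2\tau\le\rho_A$.

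So (5) holds, and (6) gives $R_i\ge C-b-\delta-2\tau=a-b-\log(eK)$.

**Case $|g|<1$.** Here each user fills its own receiver with a pad of rate $\delta$. Independent pads could add $(K-1)\delta$ to each interference term, so we align the pads.

Let $S$ be a profile of length $n$ with values $(a,b)$. If this point lies only in the closure, apply the argument to approximating profiles and use compactness.

Put $N=mn$ and $M=\lceil2^{N\delta}\rceil$. Let $v$ and $w$ be independent and uniform on $(\mathbb R/\mathbb Z)^N$. Define
$$D(t)=\sqrt{12P}\,\langle w+tv\rangle,\qquad t=1,\dots,M,$$
where $\langle\cdot\rangle$ is the representative in $[-\frac12,\frac12)^N$.

Each $D(t)$ is uniform on a cube, with mean zero and power $P$. These vectors are pairwise independent. Indeed, $w+tv$ is independent of $v$, and $(t'-t)v$ is uniform when $t'\ne t$.

User $j$ picks an independent uniform $t_j\in[M]$ and sends
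$$X_j=\big(S_j^m+D(t_j)\big)/\sqrt2.$$
By Lemma 6, the values $(a',b')$ conditional on $(v,w)$ lie in $\mathcal E$.

*Lower bound on $a_i'$.* Drop the pads of the other users by Lemma 5(a). Remove the factor $1/\sqrt2$, at a cost of $\frac12$ bit, by Lemma 5(b). Then apply Lemma 7 with the single table $D$, with $U$ uniform on the $n$-dimensional cube, and with $T=U+\sum_jh_{ij}S_j$. This gives
$$a_i'\ge\min\{J(T),\ \delta+a\}-\tfrac12-o(1).$$
Here $\delta+a=C$. By the entropy power inequality and $|g|<1$,
$$J(T)\ge J(U)\ge\tfrac12\log\Big(1+\frac{12P}{2\pi e}\Big)\ge\tfrac12\log(1+P)-\tfrac12\ge C-\tfrac12\log K-\tfrac12.$$
Hence $a_i'\ge C-\frac12\log K-1-o(1)$.

*Upper bound on $b_i'$.* Fix $(v,w)$. The sum $\sum_{j\ne i}\langle w+t_jv\rangle$ is determined modulo $\mathbb Z^N$ by the integer $\sum_{j\ne i}t_j$, which takes at most $KM$ values. Given that integer, each coordinate of the sum takes at most $K$ values. So the sum of the interfering pads has conditional entropy at most $\log(KM)+N\log K$. By Lemma 5(a),(b),
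$$b_i'\le b+\delta+\log K+o(1).$$

Take a limit point of $(a',b')$ as $m\to\infty$. Apply Proposition 10 to it with $\rho_j=\log(4K)$. Condition (5) holds because $\log(4K)\ge\frac12\log K+1+\tau$. We obtain
$$R_i\ge C-b-\delta-\log K-(K-1)\log(4K)\ge a-b-K\log(4K).\qquad∎$$

## 7. Proof of Theorem 4

**Equilibria.** For this matrix, every profile has $a_1=J(\sum_jX_j)$ and $b_k=J(\sum_{j\ne k}X_j)$. Thus $a_1-b_k=\frac1nI(X_k;Y_1)$. The inputs are independent, so
$$\sum_{k=1}^K(a_1-b_k)\le\tfrac1nI(X_1,\dots,X_K;Y_1)=a_1.$$
This inequality extends to all of $\mathcal E$.

Let $R\in\mathcal N$. By Lemma 8, $R=a-b$ for a point of $\mathcal E$ with $a_1\ge\frac12\log(1+P)$. For $k\ge2$ it follows that $a_k\le C_k\le a_1+\frac12\log(K+1)$. Therefore
$$\sum_kR_k\le a_1+\tfrac{K-1}2\log(K+1)\le\tfrac12\log(1+P)+\tfrac K2\log(K+1).$$

**Cooperation.** We use the scheme of Etkin and Ordentlich [5]. User 1 is silent. Each user $j\ge2$ sends $P^{1/4}q_j$, with $q_j$ uniform on $\{1,\dots,\lfloor P^{1/4}\rfloor\}$. Apart from noise, receiver $k\ge2$ sees $P^{1/4}(\sqrt2\,q_k+\sigma_k)$, where $\sigma_k=\sum_{j\ne1,k}q_j$.

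For integers $(p,q)\ne(0,0)$ we have $|2p^2-q^2|\ge1$, and hence $|\sqrt2p+q|\ge1/(\sqrt2|p|+|q|)$. So distinct pairs $(q_k,\sigma_k)$ give received values whose spacing is bounded below in terms of $K$ alone.

Lemma 5(d) gives $a_k\ge\mathsf H(q_k)+\mathsf H(\sigma_k)-O(1)$, while $b_k\le\mathsf H(\sigma_k)$. Thus $r_k\ge\ell/2-O(1)$ for every $k\ge2$. Random coding achieves these rates simultaneously.

**No box formula.** Section 5 showed that $0$ and all the $\mathbf e_k$ are limits of points of $\mathcal N/\ell$, for every fully connected $H$. So any box that contains $\mathcal N$ up to $o(\ell)$ contains a cube $[o(\ell),\ell-o(\ell)]^K$.

Use the cooperative scheme above, but give user 1 the channel alone for a suitable vanishing fraction of the time. This yields a point of $\mathcal C$ inside that cube, with sum rate $(\frac{K-1}2-o(1))\ell$. For $K\ge4$, its distance from $\mathcal N$ is of order $\ell$. ∎

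## 8. What remains open

The description in Theorem 2 is multi-letter, as is the known general description of the capacity region. Its gap is independent of $P$, but grows with the ratios $|h_{ij}/h_{ii}|$ when cross gains exceed direct gains. We do not obtain a gap that depends only on $K$ for all matrices. Nor do we determine the Nash region exactly at finite power, even for two users.

## References

1. R. Ahlswede, Multi-way communication channels, *Proc. 2nd Int. Symp. Information Theory*, 1971.
2. R. A. Berry and D. N. C. Tse, Shannon meets Nash on the interference channel, *IEEE Trans. Inf. Theory* 57(5), 2011; arXiv:1007.1756.
3. V. R. Cadambe and S. A. Jafar, Interference alignment and the degrees of freedom for the K user interference channel, arXiv:0707.0323.
4. A. Campello, D. Dadush and C. Ling, AWGN-goodness is enough: capacity-achieving lattice codes based on dithered probabilistic shaping, arXiv:1707.06688.
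5. R. Etkin and E. Ordentlich, On the degrees-of-freedom of the K-user Gaussian interference channel, arXiv:0901.1695.
6. T. S. Han and S. Verdú, Approximation theory of output statistics, *IEEE Trans. Inf. Theory* 39(3), 1993.
7. A. Høst-Madsen and A. Nosratinia, The multiplexing gain of wireless networks, *Proc. IEEE ISIT*, 2005.
8. J. Hou and G. Kramer, Informational divergence approximations to product distributions, *Proc. Canadian Workshop on Information Theory*, 2013.
9. D. Y. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, *Ann. of Math.* 148, 1998; arXiv:math/9810036.
10. A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, Real interference alignment, arXiv:1001.3403.
11. O. Ordentlich, U. Erez and B. Nazer, The approximate sum capacity of the symmetric Gaussian K-user interference channel, arXiv:1206.0197.
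12. S. M. Perlaza, R. Tandon, H. V. Poor and Z. Han, Perfect output feedback in the two-user decentralized interference channel, arXiv:1306.2878.
13. V. Quintero, S. M. Perlaza, J.-M. Gorce and H. V. Poor, Nash region of the linear deterministic interference channel with noisy output feedback, arXiv:1705.04051.
14. S. Saha and R. A. Berry, On information theoretic games for interference networks, *Proc. Asilomar Conf. on Signals, Systems and Computers*, 2010.
15. Y. Steinberg, Resolvability theory for the multiple-access channel, *IEEE Trans. Inf. Theory* 44(2), 1998.
16. A. D. Wyner, The common information of two dependent random variables, *IEEE Trans. Inf. Theory* 21(2), 1975.
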